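# A covering proof of the Dai–Xu maximal theorem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Xu proved that the maximal function for $h$-harmonic expansions is of weak type $(1,1)$ and bounded on $L^p$, $1<p\le\infty$, for every finite reflection group and every nonnegative multiplicity. We deduce their theorem from the triangle inequality and Vitali's greedy selection. The proof uses no semigroup, ergodic theorem, orthogonal expansion or estimate for the weighted volume of a cap. It does not even need the doubling property of the weight, which comes out as a by-product.

## 1. Introduction

### The theorem

Let $S$ and $\mathbb B$ be the unit sphere and the closed unit ball of $\mathbb R^{d+1}$, $d\ge1$. Let $G$ be a finite reflection group with positive roots $R_+$ and reflections $\sigma_v$. Fix multiplicities $\kappa_v\ge0$ that agree on conjugate reflections, and put
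$$
h(y)=\prod_{v\in R_+}|\langle v,y\rangle|^{\kappa_v},\qquad \gamma=\sum_{v\in R_+}\kappa_v,\qquad N=d+2\gamma .
$$
In the notation of [DX], $N=2\lambda_\kappa+1$. Let $m$ be the probability measure on $S$ proportional to $h^2\,d\omega$, where $\omega$ is surface measure. It is $G$-invariant, and all norms refer to it.

For $x\in S$, $\xi\in\mathbb B$ and $\theta>0$, write
$$
\rho(x,\xi)=\arccos\langle x,\xi\rangle,\qquad B(x,\theta)=\{\xi\in\mathbb B:\rho(x,\xi)\le\theta\},\qquad c(x,\theta)=B(x,\theta)\cap S .
$$
Let $V$ be Dunkl's intertwining operator, recalled in Section 2. Define
$$
K_\theta(x,y)=V[\chi_{B(x,\theta)}](y),\qquad
A_\theta f(x)=\frac{\int_S|f(y)|K_\theta(x,y)\,dm(y)}{\int_SK_\theta(x,y)\,dm(y)},\qquad
\mathcal Mf=\sup_{0<\theta\le\pi}A_\theta f .
$$
Note that $A_\theta=A_\pi$ for $\theta>\pi$.

**Theorem** (Dai–Xu [DX, Theorem 2.1]). *There is a constant $C$ such that, for all $f\in L^1(m)$ and $\alpha>0$,*
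$$
m\{\mathcal Mf\ge\alpha\}\le \frac{C}{\alpha}\,\|f\|_1 .
$$
*Moreover, $\|\mathcal Mf\|_p\le C_p\|f\|_p$ for $1<p\le\infty$.*

This is the main theorem of [DX]. The multiplier theorem there, and the maximal theorems on the ball and the simplex, are applications of it. We do not change those deductions.

### Earlier work

Xu [X2] introduced $\mathcal M$ and proved a weaker endpoint inequality. Two methods are known for bounds of full strength.

*Semigroups.* Dai and Xu follow the Euclidean argument of Thangavelu and Xu [TX]. They dominate $\mathcal M$ by the Poisson maximal function and subordinate the Poisson semigroup to a heat semigroup. They then estimate the subordinating density to reach ergodic averages. Finally they invoke the positivity of the Gegenbauer heat kernel and the Hopf–Dunford–Schwartz theorem.

*Kernel estimates.* For $G=\mathbb Z_2^{d+1}$, Dai and Xu also dominate $\mathcal M$ by Hardy–Littlewood maximal functions [DX, Theorem 3.5]. This uses the explicit formula for $V$ and two-sided estimates of $m(c(x,\theta))$. Pointwise estimates of localized kernels for general $G$ are due to Dai and Feng [DF].

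The shortest argument of this second kind that I know is the Euclidean one of Anker, Dziubański and Hejna [ADH, §3]; see [DH] for its use with maximal functions. They take a smooth radial majorant and show, by a gradient estimate, that its translate stays large near a maximum point in a ball. They then integrate and use doubling, which comes from a volume estimate. The Hardy–Littlewood theorem on spaces of homogeneous type finishes the argument.

### What is new

The contribution is the proof in Section 3, which gives $C=4^N|G|$. It rests on two observations.

1. The kernel bound follows by integrating one set inclusion over the *centre* of the cap. No majorant, derivative or formula for $V$ is needed.
2. Integrating over the *tripled* cap produces exactly the measure that Vitali's selection requires. No volume estimate or doubling property is needed.

The idea of bounding a Dunkl kernel by its total mass appears in [ADH]. A comparison of the analogous Euclidean kernels at nearby centres was used by Gallardo and Rejeb [GR] for Harnack's inequality. (My descriptions of [DF] and [GR] are from memory.)

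The appendices are not needed for the proof. Appendix A derives the two standard facts of Section 2 from the definition of $V$, so that no work is left in a citation. Appendix B gives a constant depending on $N$ alone.

## 2. Two standard facts

The Dunkl operators are
$$
T_zP(y)=\partial_zP(y)+\sum_{v\in R_+}\kappa_v\langle v,z\rangle\frac{P(y)-P(\sigma_vy)}{\langle v,y\rangle}.
$$
The operator $V$ is the unique linear map on polynomials that preserves each space of homogeneous polynomials and satisfies $V1=1$ and $T_zV=V\partial_z$ [Du].

**(F1)** *For $y\in S$ we have $VP(y)=\int P\,d\mu_y$, where $\mu_y$ is a probability measure supported in the convex hull of the orbit $Gy$.*

This is Rösler's theorem [R1], with the support given by [dJ]; see [R2, §4.1]. It is what defines $V$ on indicator functions, so that
$$
K_\theta(x,y)=\mu_y(B(x,\theta)).
$$
Since $V$ preserves polynomials, $y\mapsto\mu_y$ is weakly continuous. Hence $K_\theta$ is a Borel function.

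**(F2)** *For all $x,y\in S$ and $\theta>0$,*
$$
\int_SK_\theta(x,z)\,dm(z)=\int_SK_\theta(z,y)\,dm(z)=\Lambda(\theta):=b\int_0^{\min(\theta,\pi)}\sin^{N-1}t\,dt ,
$$
*where $b$ is chosen so that $\Lambda(\pi)=1$.*

The first integral is evaluated by Xu's formula [X1]. The second follows from the symmetry of the Dunkl kernel [Du]. The positivity of $V$ and (F2) are also the starting point of the proof in [DX].

## 3. Proof of the theorem

**Lemma.** *For $x,y\in S$ and $0<\theta\le\pi$,*
$$
m(c(x,3\theta))\,\frac{K_\theta(x,y)}{\Lambda(\theta)}\le 4^N\sum_{g\in G}\chi_{c(x,\theta)}(gy). \tag{1}
$$

*Proof.* Lift each $\xi\in\mathbb B$ to the unit vector $(\xi,\sqrt{1-|\xi|^2})\in\mathbb R^{d+2}$. For $x\in S$, the number $\rho(x,\xi)$ is the geodesic distance between the lifts of $x$ and $\xi$. So the triangle inequality gives $B(x,\theta)\subset B(z,\theta+r)$ for $z\in c(x,r)$, and hence
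$$
K_\theta(x,y)\le K_{\theta+r}(z,y)\qquad\text{for } z\in c(x,r). \tag{2}
$$
Take $r=3\theta$ and integrate over $z\in c(x,3\theta)$. By (F2) and $|\sin4t|\le4|\sin t|$,
$$
m(c(x,3\theta))\,K_\theta(x,y)\le\Lambda(4\theta)\le4b\int_0^\theta|\sin4t|^{N-1}dt\le4^N\Lambda(\theta). \tag{3}
$$
If $K_\theta(x,y)>0$, then by (F1) the half-space $\{\langle x,\cdot\rangle\ge\cos\theta\}$ meets the convex hull of $Gy$. It therefore contains some $gy$, so the sum in (1) is at least $1$. ∎

*Proof of the theorem.* Put $F=\sum_{g\in G}|f\circ g|$. Multiply (1) by $|f(y)|$ and integrate. Since $m$ is $G$-invariant,
$$
m(c(x,3\theta))\,A_\theta f(x)\le4^N\int_{c(x,\theta)}F\,dm. \tag{4}
$$

The set $\{\mathcal Mf>\alpha\}$ is open, by (2) and the continuity of $\Lambda$. Let $E$ be a compact subset of it. Cover $E$ by finitely many caps $c(x,\theta)$ with $\theta\le\pi$ and $A_\theta f(x)>\alpha$.

Go through these caps in order of decreasing radius, keeping each one that is disjoint from those already kept. The kept caps $c(x_j,\theta_j)$ are disjoint. Each discarded cap meets a kept cap of at least its radius, so the caps $c(x_j,3\theta_j)$ cover $E$. By (4),
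$$
\alpha\,m(E)\le\sum_j\alpha\,m(c(x_j,3\theta_j))\le4^N\sum_j\int_{c(x_j,\theta_j)}F\,dm\le4^N|G|\,\|f\|_1 .
$$
Take the supremum over $E$. Applying the result to levels $\alpha'\uparrow\alpha$ gives the weak type inequality with $C=4^N|G|$.

Clearly $\mathcal M$ is sublinear and $\|\mathcal Mf\|_\infty\le\|f\|_\infty$. For $1<p<\infty$, the usual truncation of $f$ at height $\alpha/2$ therefore gives
$$
m\{\mathcal Mf>\alpha\}\le\frac{2C}{\alpha}\int_{|f|>\alpha/2}|f|\,dm .
$$
Integrating against $p\alpha^{p-1}d\alpha$ yields $\|\mathcal Mf\|_p^p\le 2^pC\frac p{p-1}\|f\|_p^p$. ∎

## 4. By-products

Let
$$
Mf(x)=\sup_{0<\theta\le\pi}\frac1{m(c(x,\theta))}\int_{c(x,\theta)}|f|\,dm
$$
be the weighted Hardy–Littlewood maximal function.

**Corollary.** *For every $G$ and every $\kappa\ge0$:*

(a) $m(c(x,3\theta))\le4^N|G|\,m(c(x,\theta))$ *for $x\in S$ and $0<\theta\le\pi$.*

(b) $\mathcal Mf(x)\le4^N\sum_{g\in G}Mf(gx)$ *for $x\in S$.*

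(c) *For $1<p,q<\infty$,*
$$
\Big\|\Big(\sum_j(\mathcal Mf_j)^q\Big)^{1/q}\Big\|_p\le C_{p,q}\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_p .
$$

*Proof.* Part (a) is (4) with $f=1$. Part (b) follows from (4), because
$$
\int_{c(x,\theta)}|f\circ g|\,dm=\int_{c(gx,\theta)}|f|\,dm\le m(c(x,\theta))\,Mf(gx).
$$
The Fefferman–Stein theorem for doubling metric measure spaces [GLY] states that the inequality in (c) holds with $M$ in place of $\mathcal M$. It applies here by (a). Part (c) then follows from (b), Minkowski's inequality and the invariance of $m$. ∎

In [DX], part (b) is proved only for $\mathbb Z_2^{d+1}$, and part (c) with $q=2<p$ is left open for general $G$. In view of the later kernel estimates in [DF], I claim no priority for these statements.

## Appendix A. Proofs of (F1) and (F2)

No novelty is claimed here. Identity (5) is the one behind Dunkl's recursive construction of $V$. See also [JJLW], which studies the measures $\mu_y$ via reflection chains.

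Fix $x\in S$ and let $p_n=V[\langle x,\cdot\rangle^n]$. Then $T_zp_n=n\langle x,z\rangle p_{n-1}$ for $n\ge1$. Evaluate this at $y$ with $z=y$ and use Euler's identity. This gives
$$
(n+L)p_n=n\langle x,\cdot\rangle\,p_{n-1},\qquad\text{where } Lu(y)=\sum_{v\in R_+}\kappa_v\big(u(y)-u(\sigma_vy)\big). \tag{5}
$$
On functions on a finite orbit $Gy$, the operator $L$ is positive semidefinite. So (5) and $p_0=1$ determine all the $p_n$.

**Proof of (F1).** Let $(w_s)_{s\ge0}$ be the Markov chain on $G$ that starts at the identity and jumps from $w$ to $\sigma_vw$ at rate $\kappa_v$. Thus $\mathbb E\,u(w_sy)=(e^{-sL}u)(y)$. The random point
$$
\xi_y=\int_0^\infty e^{-s}\,w_sy\,ds
$$
lies in the convex hull of $Gy$.

Put $q_n(y)=\mathbb E\langle x,\xi_y\rangle^n$ and $Z_s=\int_s^\infty e^{-t}\langle x,w_ty\rangle\,dt$. The fundamental theorem of calculus and the Markov property give, respectively,
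$$
Z_0^n=n\int_0^\infty e^{-s}\langle x,w_sy\rangle Z_s^{n-1}\,ds,\qquad
\mathbb E[Z_s^{n-1}\mid w_s]=e^{-(n-1)s}q_{n-1}(w_sy).
$$
Taking expectations,
$$
q_n=n\int_0^\infty e^{-s(n+L)}\big[\langle x,\cdot\rangle q_{n-1}\big]\,ds=n(n+L)^{-1}\big[\langle x,\cdot\rangle q_{n-1}\big].
$$
Since $q_0=1$, it follows from (5) that $q_n=p_n$. The powers $\langle x,\cdot\rangle^n$, with $x\in S$ and $n\ge0$, span the polynomials. So (F1) holds with $\mu_y$ the law of $\xi_y$. ∎

**Proof of (F2).** The chain $(w_s^{-1})$ jumps from $w$ to $w\sigma_v=(w\sigma_vw^{-1})w$ at rate $\kappa_v$. Conjugate reflections have equal multiplicities, so this chain has the same law as $(w_s)$. Hence $\langle x,\xi_y\rangle$ and $\langle y,\xi_x\rangle$ have the same law, and $K_\theta(x,y)=K_\theta(y,x)$. It remains to evaluate the first integral in (F2).

For a polynomial $P$, the function $Ph^2$ is continuous and lies in $W^{1,1}$ of the ball. Also,
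$$
\partial_x(Ph^2)-(T_xP)h^2=\sum_{v:\,\kappa_v>0}\kappa_v\langle v,x\rangle\frac{P(y)+P(\sigma_vy)}{\langle v,y\rangle}\,h^2(y).
$$
The term indexed by $v$ is integrable on $\mathbb B$ and odd under $\sigma_v$. So the divergence theorem gives
$$
\int_S\langle x,y\rangle P\,h^2\,d\omega=\int_{\mathbb B}(T_xP)\,h^2\,dy. \tag{6}
$$

Let $a_n=\int_Sp_n\,dm$. Integrating (5), and using the invariance of $m$, gives $a_{n+1}=\int_S\langle x,y\rangle p_n(y)\,dm(y)$. Apply (6) to $P=p_n$, using $T_xp_n=np_{n-1}$ and polar coordinates. We obtain
$$
a_0=1,\qquad a_1=0,\qquad a_{n+1}=\frac n{n+N}\,a_{n-1}\quad(n\ge1).
$$
The numbers $\int_0^\pi\cos^nt\,d\Lambda(t)$ satisfy the same relations, as one sees by integrating the derivative of $\cos^nt\,\sin^Nt$ over $[0,\pi]$.

A measure on $[-1,1]$ is determined by its moments. So if $y$ has law $m$ and is independent of the chain, then $\rho(x,\xi_y)$ has distribution function $\Lambda$. This says that $\int_SK_\theta(x,y)\,dm(y)=\Lambda(\theta)$. ∎

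## Appendix B. A constant independent of the group

The theorem allows $C$ to depend on the fixed root system. The semigroup proof happens to give a constant depending on $N$ alone. The covering proof does too: one may take
$$
C=2^\gamma7^N\le10^N .
$$
We do not try to optimize the growth in $N$.

If $\gamma=0$, then $V$ is the identity and we may take $G$ trivial. So let $\gamma>0$. Let $\tau$ be the first jump time of $(w_s)$ and put $U=e^{-\tau}$. Then
$$
\xi_y=(1-U)y+U\xi',
$$
where $\xi'$ is independent of $U$ and has law $\sum_v\frac{\kappa_v}\gamma\mu_{\sigma_vy}$.

Suppose $y\notin c(x,2\theta)$. Then $\theta<\pi/2$ and $1-\langle x,y\rangle>1-\cos2\theta\ge2(1-\cos\theta)$. The event $\xi_y\in B(x,\theta)$ means that
$$
(1-U)(1-\langle x,y\rangle)+U(1-\langle x,\xi'\rangle)\le1-\cos\theta .
$$
This forces both $U\ge\frac12$ and $\xi'\in B(x,\theta)$. Since $\mathbb P(U\ge\frac12)=1-2^{-\gamma}$,
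$$
K_\theta(x,y)\le(1-2^{-\gamma})\sum_v\frac{\kappa_v}\gamma K_\theta(x,\sigma_vy)\qquad\text{for } y\notin c(x,2\theta). \tag{7}
$$

Now run the selection of Section 3 on the doubled caps. We obtain finitely many disjoint caps $c(x_j,2\theta_j)$ such that $A_{\theta_j}f(x_j)>\alpha$ and the caps $c(x_j,6\theta_j)$ cover $E$. Put
$$
H(y)=\sum_jm(c(x_j,6\theta_j))\,\frac{K_{\theta_j}(x_j,y)}{\Lambda(\theta_j)} .
$$
Each term is at most $7^N$, by the proof of (3) with $r=6\theta$. For each $y$, inequality (7) applies to all terms but at most one. Hence
$$
\sup H\le7^N+(1-2^{-\gamma})\sup H,
$$
so $H\le2^\gamma7^N$. Therefore $\alpha\,m(E)\le\int_S|f|H\,dm\le2^\gamma7^N\|f\|_1$. ∎
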